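# The pointwise bipolar theorem on analytic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl and Kupper proved a bipolar theorem for regular, monotone, convex, liminf-closed sets of nonnegative Borel functions on a σ-compact metric space. We prove it on every analytic space, in particular on every Polish space. We also replace regularity by a weaker, non-topological condition, which covers the almost-sure setting of Brannath and Schachermayer as well. The theorem fails on some coanalytic spaces and on all nonseparable ones. Under projective determinacy it characterizes the analytic spaces among the projective ones. As an application, we extend Vovk's superhedging duality for continuous paths from lower semicontinuous to all Borel payoffs, on any Borel prediction set closed under stopping.

## 1. Introduction

Let $\Omega$ be a nonempty metrizable space. Write $\mathcal L_+$ for the Borel functions $\Omega\to[0,\infty]$ and $ca_+$ for the finite Borel measures, and put $\langle f,\mu\rangle=\int f\,d\mu$. We use $0\cdot\infty=0$. For $H\subset\mathcal L_+$ let
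$$H^\circ=\{\mu\in ca_+:\langle h,\mu\rangle\le1\ \ \forall h\in H\},\qquad H^{\circ\circ}=\{f\in\mathcal L_+:\langle f,\mu\rangle\le1\ \ \forall\mu\in H^\circ\}.$$
Let $C_b$ and $U_b$ be the bounded continuous and the bounded upper semicontinuous functions. The set $H$ is

- *monotone* if $f\in\mathcal L_+$ and $f\le h\in H$ imply $f\in H$;
- *liminf-closed* if it contains $\liminf_n h_n$ for every sequence $(h_n)$ in $H$;
- *regular* if $(H\cap C_b)^\circ=(H\cap U_b)^\circ$.

### Previous results

**Theorem (Bartl–Kupper [1, Theorem 1]).** *Let $\Omega$ be σ-compact and let $H\subset\mathcal L_+$ be nonempty, monotone and regular. Then $H=H^{\circ\circ}$ if and only if $H$ is convex and liminf-closed.*

This is a pointwise counterpart of the theorem of Brannath and Schachermayer [4], in which functions are identified almost surely under a reference measure. The closest later results known to me are the following.

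- Langner and Svindland [10] characterize bipolar sets on arbitrary measurable spaces. Their criterion includes the hypothesis of *sensitivity*, which says that membership in $H$ can be tested one measure at a time.
- Larsson, Ramdas and Ruf [11] describe the bipolar-type set of a family of constraints as a weak closure, taken along nets. They make it explicit for finitely many constraints and for some special infinite families.
- Delbaen [6] and Nendel [12] prove that, for Polish $\Omega$, a convex monotone functional $C_b\to\mathbb R$ has a dual representation by measures if and only if it is continuous from below. The same statement on bounded Borel functions is false without a further hypothesis; see [12, §1].

### New results

A metrizable space is *analytic* if it is a continuous image of $\mathcal N=\mathbb N^{\mathbb N}$. Polish spaces, their Borel subsets, and σ-compact metric spaces are analytic. A function $f$ is *upper semianalytic* if every set $\{f>r\}$ is analytic or empty. Borel functions on analytic spaces are upper semianalytic, and upper semianalytic functions are universally measurable.

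A *marginal* is a pair $(p,\nu)$, where $p:\Omega\to Y$ is a Borel map into a separable metrizable space and $\nu$ is a Borel probability on $Y$. Put
$$\mathcal Z(p,\nu)=\{\infty\cdot1_{p^{-1}(N)}:N\subset Y\text{ Borel},\ \nu(N)=0\}.$$
Its polar is $\{\mu:p_*\mu\ll\nu\}$. Call $F\subset\mathcal L_+$ *essentially countable* if
$$F=F_0\cup\bigcup_{i\in I}\mathcal Z(p_i,\nu_i)$$
with $F_0$ and $I$ countable, possibly empty. Call $H$ *countably determined* if $H^\circ=F^\circ$ for some essentially countable $F\subset H$.

**Theorem A.** *Let $\Omega$ be analytic and let $H\subset\mathcal L_+$ be nonempty and monotone.*

1. *$H$ is convex and liminf-closed if and only if $F^{\circ\circ}\subset H$ for every essentially countable $F\subset H$. In that case, for every such $F$, each upper semianalytic $f\ge0$ with $\sup_{\mu\in F^\circ}\langle f,\mu\rangle\le1$ has a majorant in $H$.*
2. *If $H$ is countably determined, then $H=H^{\circ\circ}$ if and only if $H$ is convex and liminf-closed.*
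3. *$H$ is countably determined in each of these cases: (a) $H$ is regular; (b) the lower semicontinuous members of $H$ have polar $H^\circ$; (c) $H\supset\mathcal Z(\mathrm{id},P)$ for some probability $P$.*

Case (a) is the Bartl–Kupper theorem with "σ-compact" replaced by "analytic". Case (c) is the Brannath–Schachermayer setting over an analytic space.

Part 1 has no regularity or sensitivity hypothesis. It shows that the bipolar of *any* sequence of nonnegative Borel functions is the smallest monotone, convex, liminf-closed set containing the sequence. Such sets need not be regular even on $[0,1]$, as $\{f\le1_{\{0\}}\}$ shows.

The class of spaces is essentially optimal. Say that $\Omega$ has the *bipolar property* if $H=H^{\circ\circ}$ for every nonempty, monotone, regular, convex, liminf-closed $H\subset\mathcal L_+$. A subset $\Omega$ of a Polish space $Z$ is *$\mathbf\Pi^1_1$-hard* if every coanalytic subset of $2^{\mathbb N}$ is the preimage of $\Omega$ under a continuous map $2^{\mathbb N}\to Z$.

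**Theorem B.**

1. *No nonseparable metrizable space has the bipolar property. Hence a completely metrizable space has it if and only if it is Polish.*
2. *No $\mathbf\Pi^1_1$-hard subset of a Polish space has it. In particular, it fails for some coanalytic subsets of $\mathbb R$.*
3. *Assume projective determinacy. A nonempty projective subset of a Polish space has the bipolar property if and only if it is analytic.*

Only part 3 uses an axiom beyond ZFC.

The path space $C([0,1],\mathbb R^d)$ is Polish but not σ-compact. In Section 5 we apply Theorem A there and obtain the pathwise superhedging duality for all nonnegative Borel payoffs (Theorem C). For continuous paths, this was known for lower semicontinuous payoffs (Vovk [16]), and for Borel payoffs under a σ-compactness assumption (Bartl, Kupper and Neufeld [2]).

**Sources of the method.** Steps 2–4 of the main proof adapt the Choquet–Sion capacitability argument [14]; a related construction appears in [12]. When there are no marginals, Theorem 2.1 below can also be obtained by combining our Step 1 with the Delbaen–Nendel theorem. To handle infinitely many marginals, we enlarge the convex set at every stage of the capacitability argument.

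## 2. A separation theorem

Let $\mathcal L$ be the set of Borel functions $\Omega\to(-\infty,\infty]$ that are bounded below. Call $G\subset\mathcal L$ a *Fatou set* if it is nonempty, convex, monotone in $\mathcal L$, and closed under increasing pointwise limits.

Since $\liminf_n g_n=\sup_n\inf_{k\ge n}g_k$, a Fatou set contains the liminf of each of its sequences that is uniformly bounded below. It also contains a real constant. We say that $G$ *ignores* a marginal $(p,\nu)$ if $g+z\in G$ for all $g\in G$ and $z\in\mathcal Z(p,\nu)$.

**Theorem 2.1.** *Let $\Omega$ be analytic. Let $G$ be a Fatou set that ignores countably many marginals $(p_i,\nu_i)$, $i\in I$, and let $F_0\subset G$ be countable and nonempty. Let $f:\Omega\to(-\infty,\infty]$ be upper semianalytic and bounded below, with no majorant in $G$. Then there is a Borel probability $P$ such that*
$$(p_i)_*P\ll\nu_i\quad\text{for all }i\in I,\qquad \langle f,P\rangle>\sup_{h\in F_0}\langle h,P\rangle .$$

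For a marginal $(p,\nu)$ and real $M,\delta>0$, let $G[p,\nu,M,\delta]$ be the set of $g\in\mathcal L$ such that $g-b\circ p\in G$ for some Borel $b:Y\to[0,M]$ with $\int b\,d\nu\le\delta$. We call $b$ a *witness* for $g$.

**Lemma 2.2.** *Let $G$ be a Fatou set that ignores $(p,\nu)$.*

(i) *$G[p,\nu,M,\delta]$ is a Fatou set containing $G$. It ignores every marginal that $G$ ignores.*

(ii) *If $g_n\in G[p,\nu,M,2^{-n}]$ and the $g_n$ are uniformly bounded below, then $\liminf_n g_n\in G$.*

*Proof.* (i) Only closure under increasing limits needs an argument. Let $g_n\uparrow g$, with witnesses $b_n$. The sequence $(b_n)$ is bounded in $L^2(\nu)$. By weak compactness and Mazur's lemma, there are $\tilde b_n\in\operatorname{conv}\{b_k:k\ge n\}$ that converge $\nu$-almost surely. Put $b=\limsup_n\tilde b_n$. Then $\int b\,d\nu\le\delta$ by bounded convergence.

Since $g_n\le g_k$ for $k\ge n$, convexity and monotonicity give $g_n-\tilde b_n\circ p\in G$. These functions are uniformly bounded below, so
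$$g-b\circ p=\liminf_n\,(g_n-\tilde b_n\circ p)\in G.$$

(ii) Witnesses $b_n$ satisfy $\sum_n\int b_n\,d\nu<\infty$. Hence $b_n\to0$ outside a Borel $\nu$-null set $N$, and
$$\liminf_n g_n\le\liminf_n\,(g_n-b_n\circ p)+\infty\cdot1_{p^{-1}(N)}\in G.\qquad\square$$

*Proof of Theorem 2.1.* If every $f\wedge n$ had a majorant $g_n\in G$, then $\liminf_n g_n\in G$ would majorize $f$. So we may assume that $f$ is bounded. Replacing $F_0$ by $\{h\wedge n:h\in F_0,\ n\in\mathbb N\}$, we may assume that its members are bounded. If $I$ is empty, we add the marginal whose space $Y$ is a single point.

**Step 1: parametrization.** Fix a real $r_0<\inf f$. The set
$$E=\{(\omega,r):r_0\le r<f(\omega)\}=\bigcup_{q\in\mathbb Q,\ q\ge r_0}\{f>q\}\times[r_0,q]$$
is analytic, so there is a continuous surjection $(\theta,u):\mathcal N\to E$. Then $\theta$ maps onto $\Omega$, the function $u$ is bounded, and
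$$f(\omega)=\sup\{u(z):\theta(z)=\omega\}.\tag{2.1}$$

The countably many Borel maps $h\circ\theta$ ($h\in F_0$) and $p_i\circ\theta$ ($i\in I$) are continuous for some finer Polish topology on $\mathcal N$ [8, 13.11]. The resulting Polish space is a continuous image of $\mathcal N$ [8, 7.9]. After composing with such a surjection, we may assume that all these maps are continuous on $\mathcal N$.

For $v\in C_b(\mathcal N)$ and a Fatou set $G'$, write $v\prec G'$ if $v\le g\circ\theta$ for some $g\in G'$. Any such $g$ satisfies $g\ge\inf v$, because $\theta$ is onto. Taking the liminf of majorants, and using Lemma 2.2(ii) for (b), we obtain:

(a) If $v_n\uparrow v$ pointwise, all in $C_b(\mathcal N)$, and $v_n\prec G'$ for all $n$, then $v\prec G'$.

(b) If $G'$ ignores $(p,\nu)$ and $v\prec G'[p,\nu,M,\delta]$ for all $\delta>0$, then $v\prec G'$.

By (2.1), $u\not\prec G$. By (a), there is $\varepsilon>0$ such that $u_0:=u-\varepsilon\not\prec G_0:=G$.

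**Step 2: lowering the function and enlarging the set.** Let $(i(k))_{k\ge1}$ list each element of $I$ infinitely often. Suppose that $u_{k-1}\not\prec G_{k-1}$, where $G_{k-1}$ is a Fatou set that ignores all the given marginals. By (b), choose $\delta_k>0$ such that
$$u_{k-1}\not\prec G_k:=G_{k-1}[p_{i(k)},\nu_{i(k)},k,\delta_k].$$
By Lemma 2.2(i), $G_k$ is a Fatou set that ignores all the given marginals.

The clopen sets $\{z:\max_{j\le k}z_j>n\}$ decrease to $\emptyset$ as $n\to\infty$. By (a), choose $n_k$ such that
$$u_k:=u_{k-1}-1_{E_k}\not\prec G_k,\qquad\text{where }E_k=\{z:\max_{j\le k}z_j>n_k\}.$$

**Step 3: separation.** In the Banach space $C_b(\mathcal N)$ consider
$$V=\{v:v\prec G_k\text{ for some }k\},\qquad U=\{v:\inf(v-u_k)>0\text{ for some }k\}.$$
The $G_k$ increase and the $u_k$ decrease, so both sets are convex. Both are nonempty, and $U$ is open. They are disjoint, since $v\in U\cap V$ would give $u_k\le v\prec G_k$ for large $k$.

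By Hahn–Banach, there is a nonzero continuous linear functional $\ell$ with
$$a:=\sup_V\ell\le\inf_U\ell .$$
The number $a$ is finite. Since $U$ is stable under adding nonnegative functions, $\ell$ is positive. We normalize it so that $\ell(1)=1$. As $u_k+\eta\in U$ for all $\eta>0$, we have $\ell(u_k)\ge a$ for all $k$. Therefore
$$0\le\sum_{k\ge1}\ell(1_{E_k})\le\ell(u)-\varepsilon-a<\infty.\tag{2.2}$$

**Step 4: $\ell$ is a measure.** Let $v_n\in C_b(\mathcal N)$ with $1\ge v_n\downarrow0$, and let $\eta>0$. By (2.2), choose $r$ with $\sum_{k\ge r}\ell(1_{E_k})<\eta$. We claim that, for some $s\ge r$,
$$v_s\le\eta\quad\text{outside }E_r\cup\dots\cup E_s.$$

Otherwise, for each $s\ge r$ pick $z^s$ outside this union with $v_s(z^s)>\eta$. For every $j$ we have $z^s_j\le n_{\max(j,r)}$ once $s\ge\max(j,r)$. So a subsequence of $(z^s)$ converges to some $z\in\mathcal N$. Since $v_n(z^s)>\eta$ for $s\ge\max(n,r)$, we get $v_n(z)\ge\eta$ for every $n$. This contradicts $v_n\downarrow0$.

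The claim gives $\ell(v_s)\le2\eta$, so $\ell(v_n)\downarrow0$. By the Daniell–Stone theorem, $\ell$ is integration against a Borel probability $m$ on $\mathcal N$.

**Step 5: conclusion.** Put $P=\theta_*m$. For $h\in F_0$ we have $h\circ\theta\in V$, so $\langle h,P\rangle\le a$. By (2.1) and (2.2),
$$\langle f,P\rangle\ge\ell(u)\ge a+\varepsilon.$$

It remains to check the marginals. Fix a real constant $c\in G$, an index $i$, and a nonempty closed $\nu_i$-null set $L$. Let $k$ satisfy $i(k)=i$. For large $n$, the continuous function $b=k\,(1-n\operatorname{dist}(\cdot,L))^+$ has $\int b\,d\nu_i\le\delta_k$. Then $c+b\circ p_i\in G_k$, so $c+b\circ p_i\circ\theta\in V$. It follows that
$$c+k\,P(p_i\in L)\le a.$$
This holds for infinitely many $k$, so $P(p_i\in L)=0$. Finite Borel measures on metrizable spaces are inner regular with respect to closed sets. Hence $(p_i)_*P\ll\nu_i$. $\square$

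## 3. Proof of Theorem A

Inner regularity with respect to closed sets also gives
$$\langle h,\mu\rangle=\sup\{\langle v,\mu\rangle:v\in U_b,\ 0\le v\le h\}\qquad(h\in\mathcal L_+,\ \mu\in ca_+).\tag{3.1}$$

**Lemma 3.1.** *Let $\Omega$ be separable and metrizable, and let $L\subset\mathcal L$ consist of lower semicontinuous functions. There is a countable $F_0\subset L$ with $\sup_{h\in F_0}\langle h,P\rangle=\sup_{h\in L}\langle h,P\rangle$ for every Borel probability $P$.*

*Proof.* The weak topology on the probabilities is second countable, and the sets $\{P:\langle h,P\rangle>r\}$, $h\in L$, are open in it. For each rational $r$, choose countably many $h\in L$ whose sets have the same union as the whole family. Let $F_0$ consist of all the chosen functions. $\square$

*Proof of Theorem A.* **Part 1.** Every bipolar is convex and, by Fatou's lemma, liminf-closed. Applying this to the countable subsets of $H$ proves the "if" direction.

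Conversely, let $H$ be convex and liminf-closed, and let $F=F_0\cup\bigcup_i\mathcal Z(p_i,\nu_i)\subset H$. We may assume $0\in F_0$. The set $G=\{g\in\mathcal L:g^+\in H\}$ is a Fatou set. For $h\in H$ and $z\in\mathcal Z(p_i,\nu_i)$ we have
$$H\ni(1-\tfrac1n)h+\tfrac1nz\ \uparrow\ h+z.$$
Since $(g+z)^+\le g^++z$, the set $G$ ignores each $(p_i,\nu_i)$.

Let $f\ge0$ be upper semianalytic with no majorant in $H$. Then it has none in $G$. Theorem 2.1 gives a probability $P$ with $(p_i)_*P\ll\nu_i$ for all $i$, and a real $t$ with
$$0\le\sup_{h\in F_0}\langle h,P\rangle<t<\langle f,P\rangle.$$
Thus $\mu=P/t$ lies in $F^\circ$ and $\langle f,\mu\rangle>1$. This proves the assertion about majorants. By monotonicity it implies $F^{\circ\circ}\subset H$.

**Part 2.** Let $F\subset H$ be essentially countable with $F^\circ=H^\circ$. If $H$ is convex and liminf-closed, part 1 gives $H\subset H^{\circ\circ}=F^{\circ\circ}\subset H$. The converse holds for every bipolar.

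**Part 3.** By (3.1) and monotonicity, $(H\cap U_b)^\circ=H^\circ$. So (a) implies (b). Case (b) follows from Lemma 3.1.

In case (c), the Borel σ-algebra is countably generated, so $\mathcal L_+$ is a separable pseudometric space under convergence in $P$-probability. Choose a countable $F_0\subset H$ such that every $h\in H$ is a $P$-almost sure limit of a sequence in $F_0$. Put $F=F_0\cup\mathcal Z(\mathrm{id},P)$. Any $\mu\in F^\circ$ satisfies $\mu\ll P$, and Fatou's lemma gives $\mu\in H^\circ$. $\square$

We record two further consequences. The first removes, on analytic spaces, the tightness hypothesis from the bipolar theorem for signed functions [1, Proposition 7 and Corollary 8].

**Corollary 3.2.** *Let $\Omega$ be analytic and let $G\subset\mathcal L$ be a Fatou set such that*
$$\alpha(P):=\sup_{g\in G\cap C_b}\langle g,P\rangle=\sup_{g\in G\cap U_b}\langle g,P\rangle$$
*for every probability $P$. Then $G=\{f\in\mathcal L:\langle f,P\rangle\le\alpha(P)\text{ for all }P\}$. If $0\in G$, then $G$ equals its bipolar in $\mathcal L$.*

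*Proof.* The inclusion "$\subset$" follows from (3.1), after adding a constant. If $f\in\mathcal L\setminus G$, then Lemma 3.1 and Theorem 2.1 give $P$ and $t$ with $\alpha(P)<t<\langle f,P\rangle$. If $0\in G$, then $t>0$, the measure $P/t$ lies in the polar of $G$, and $\langle f,P/t\rangle>1$. $\square$

The second extends Kellerer's description of marginally null sets [9] from finite to countable products.

**Corollary 3.3.** *Let $\nu_i$ be Borel probabilities on Polish spaces $Y_i$, $i\in\mathbb N$. Let $E\subset\prod_iY_i$ be analytic, and let $p_i$ be the coordinate maps. Exactly one of the following holds:*

- *$E\subset\bigcup_ip_i^{-1}(N_i)$ for some Borel sets $N_i$ with $\nu_i(N_i)=0$;*
- *$E$ carries a probability whose $i$-th marginal is absolutely continuous with respect to $\nu_i$ for every $i$.*

*Proof.* The alternatives exclude each other. On $\Omega=E$, let $H$ consist of the functions in $\mathcal L_+$ that vanish outside some union $\bigcup_ip_i^{-1}(N_i)$ as above. This set is monotone, convex and liminf-closed, and it contains $F=\bigcup_i\mathcal Z(p_i,\nu_i)$. If the first alternative fails, then $1\notin H$. Theorem A gives $1\notin F^{\circ\circ}$, so $F^\circ$ contains a nonzero measure. $\square$

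## 4. Sharpness

The hypothesis on $H$ in Theorem A(2) cannot simply be dropped, as a standard example shows. On $[0,1]$, the functions in $\mathcal L_+$ that vanish outside a meager set form a monotone, convex, liminf-closed set $H\ne\mathcal L_+$. Every finite measure is carried by a meager set, so $H^\circ=\{0\}$ and $H^{\circ\circ}=\mathcal L_+$. The sets $\mathcal Z(1_N,\delta_0)$, with $N$ meager and Borel, lie in $H$ and already determine this polar. So uncountably many marginals cannot be allowed either.

*Proof of Theorem B.* Call $H$ a *counterexample* if it is nonempty, monotone, convex and liminf-closed, and
$$(H\cap C_b)^\circ=H^\circ,\qquad 1\in H^{\circ\circ}\setminus H.$$
A counterexample is regular, so a space that carries one lacks the bipolar property.

**Closed subspaces.** Let $H$ be a counterexample on a closed subset $C$ of $\Omega$. We claim that $\tilde H=\{f\in\mathcal L_+:f|_C\in H\}$ is a counterexample on $\Omega$.

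Let $\mu\in(\tilde H\cap C_b)^\circ$. Testing with $n(\operatorname{dist}(\cdot,C)\wedge1)$ shows that $\mu$ is carried by $C$. By Tietze's theorem, $\mu|_C\in(H\cap C_b(C))^\circ=H^\circ$. Hence $\mu\in\tilde H^\circ$ and $\mu(\Omega)\le1$. The other requirements are immediate.

**Part 1.** A nonseparable metric space contains a closed discrete set $C$ of cardinality $\aleph_1$. Let $H$ be the countably supported functions $C\to[0,\infty]$. A measure in $(H\cap C_b)^\circ$ is defined on all subsets of $C$ and vanishes on singletons. By Ulam's theorem [13, Theorem 5.6], it is zero. So $H$ is a counterexample. The second sentence of part 1 now follows from Theorem A.

**Part 2.** We first construct one coanalytic counterexample. There are disjoint coanalytic sets $A_0,A_1\subset2^{\mathbb N}$ that no Borel set separates [8, 35.1]. Put
$$C=(\{0\}\times A_0)\cup(\{1\}\times A_1)\subset\{0,1\}\times2^{\mathbb N}\cong2^{\mathbb N}.$$
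For Borel $g:2^{\mathbb N}\to[0,1]$, define $\hat g$ on $C$ by $\hat g(0,x)=g(x)$ and $\hat g(1,x)=1-g(x)$. Let $H$ consist of the $f\in\mathcal L_+(C)$ with $f\le\hat g$ for some such $g$.

This set is monotone and convex. It is liminf-closed, because $\liminf_n\hat g_n\le\hat g$ for $g=\liminf_n g_n$. Also $1\notin H$: if $\hat g=1$ on $C$, then $\{g=1\}$ separates $A_0$ from $A_1$.

Let $\mu$ be a finite Borel measure on $C$, and let $\eta>0$. Coanalytic sets are universally measurable, so there is a compact $K\subset C$ with $\mu(C\setminus K)<\eta$. Write $K=(\{0\}\times K_0)\cup(\{1\}\times K_1)$. The compact sets $K_0$ and $K_1$ are disjoint, so some continuous $g:2^{\mathbb N}\to[0,1]$ has $\hat g=1$ on $K$. All members of $H$ are at most $1$. Therefore
$$(H\cap C_b)^\circ=H^\circ=\{\mu:\mu(C)\le1\},$$
and $H$ is a counterexample.

Now let $\Omega\subset Z$ be $\mathbf\Pi^1_1$-hard. It suffices to find a closed copy of $C$ in $\Omega$. We use Harrington's device for making reductions injective; see [15].

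For a finite or infinite word $z$ over $\{0,1,*\}$, let $e(z)$ be the word obtained by deleting the stars. Let $C^*$ consist of the $z\in\{0,1,*\}^{\mathbb N}$ for which $e(z)$ is either an element of $C$ or a finite word of even length. This is a coanalytic subset of a Cantor space. So $C^*=\varphi^{-1}(\Omega)$ for some continuous map $\varphi$ into $Z$.

We define finite words $w_s$, indexed by finite binary words $s$, with $e(w_s)=s$. Let $w_\emptyset$ be empty. Given $w=w_s$, exactly one of $w{*}^\infty$ and $w1{*}^\infty$ lies in $C^*$, so their images under $\varphi$ differ. Choose $k$ such that the cylinders determined by $w{*}^k$ and $w1{*}^k$ have disjoint images. Put
$$w_{s0}=w{*}^k0,\qquad w_{s1}=w1{*}^k.$$
Then $\psi(x)=\varphi(\bigcup_nw_{x|n})$ defines a continuous injection $2^{\mathbb N}\to Z$ with $\psi^{-1}(\Omega)=C$. Hence $\psi(C)=\psi(2^{\mathbb N})\cap\Omega$ is closed in $\Omega$ and homeomorphic to $C$.

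**Part 3.** By Theorem A and part 2, it suffices to show that a projective, non-analytic $\Omega\subset Z$ is $\mathbf\Pi^1_1$-hard. This is Wadge's argument. Take a continuous surjection $\pi:\mathcal N\to Z$ and a coanalytic set $D\subset2^{\mathbb N}$. Players I and II alternately choose the coordinates of $x\in2^{\mathbb N}$ and $y\in\mathcal N$. Player II wins if
$$x\in D\iff\pi(y)\in\Omega.$$
The game is projective, hence determined. A winning strategy for I would make $\pi^{-1}(\Omega)$ a continuous preimage of the analytic set $2^{\mathbb N}\setminus D$, and then $\Omega$ would be analytic. So II has a winning strategy. Composing it with $\pi$ reduces $D$ continuously to $\Omega$. $\square$

For example, the bipolar property holds on $C[0,1]$. It fails on the subspace of everywhere differentiable functions, which is $\mathbf\Pi^1_1$-hard by Mazurkiewicz's theorem [8, 33.9].

## 5. Pathwise superhedging of all Borel payoffs

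Let $W=C([0,1],\mathbb R^d)$, with coordinate process $S$ and raw filtration $(\mathcal F_t)$. Write $\omega^t=\omega_{t\wedge\cdot}$ for the stopped path. A *simple capital process* with initial capital $\lambda$ has the form
$$X_t=\lambda+\sum_{l=1}^L h_l\cdot(S_{\tau_l\wedge t}-S_{\sigma_l\wedge t}),$$
where $\sigma_l\le\tau_l\le1$ are stopping times and each $h_l$ is bounded and $\mathcal F_{\sigma_l}$-measurable.

For $\Xi\subset W$, let $\mathcal G_\lambda(\Xi)$ be the smallest liminf-closed set of functions on $\Xi$ that contains $X_1|_\Xi$ for every such $X$ with $X\ge0$ on $[0,1]\times\Xi$. Let $\mathcal M(\Xi)$ be the set of martingale measures for $S$ carried by $\Xi$.

**Theorem C.** *Let $\Xi\subset W$ be a nonempty Borel set such that $\omega^t\in\Xi$ for all $\omega\in\Xi$ and $t\in[0,1]$. For every upper semianalytic $f:\Xi\to[0,\infty]$,*
$$\inf\{\lambda\ge0:f\le g\text{ for some }g\in\mathcal G_\lambda(\Xi)\}=\sup_{P\in\mathcal M(\Xi)}E_P[f].$$
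*The infimum is attained whenever it lies in $(0,\infty)$.*

Vovk [16] proved this for lower semicontinuous $f$, with $\Xi$ the nonnegative scalar paths starting at $1$. Bartl, Kupper and Neufeld [2] proved it for Borel $f$ and $d=1$, when $\Xi$ is defined by requiring the path and its quadratic variation to lie in a σ-compact set closed under stopping. These papers allow slightly larger classes of simple strategies, and [2] uses local martingale measures. The easy inequality "$\ge$" holds under those conventions, so Theorem C gives equality under them too. For càdlàg paths, a duality for Borel payoffs under a moment assumption that yields tightness is proved in [5].

Theorem C concerns the liminf-closure used in [16] and [2]. It makes no claim about the versions of Vovk's outer measure that allow only one limit operation.

*Proof.* Optional stopping and Fatou's lemma give $E_P[g]\le\lambda$ for $g\in\mathcal G_\lambda(\Xi)$ and $P\in\mathcal M(\Xi)$. This proves "$\ge$".

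By scaling, it remains to assume $\sup_{P\in\mathcal M(\Xi)}E_P[f]\le1$ and to find a majorant of $f$ in $\mathcal G_1(\Xi)$. Extend $f$ by zero to $W$. Members of $\mathcal G_1(W)$ restrict to members of $\mathcal G_1(\Xi)$, so a majorant in $\mathcal G_1(W)$ suffices.

**Step 1: $E_P[f]\le1$ for every $P\in\mathcal M(W)$.** The event $A=\{\omega:\omega^0\in\Xi\}$ lies in $\mathcal F_0$ and contains $\Xi$. If $P(A)=0$, there is nothing to prove. Otherwise, conditioning on $A$ preserves the martingale property and does not decrease $E_P[f]$. So assume $P(A)=1$.

Extend paths constantly after time $1$, and use the usual $P$-augmentation of the filtration. The process $(t,\omega)\mapsto\omega^t$ is continuous and adapted, so
$$D=\{(t,\omega):\omega^t\notin\Xi\}$$
is predictable. Let $\rho$ be its début. Put $\rho'=\rho$ if $\rho<\infty$ and $\omega^\rho\notin\Xi$, and put $\rho'=\infty$ otherwise. The graph of $\rho'$ is the predictable set $D\cap\{t\le\rho\}$. Thus $\rho'$ is a predictable time, and $\rho'>0$ almost surely. Hence there are stopping times $\rho_n\uparrow\rho'$ with $\rho_n<\rho'$ almost surely [7, I.2.15].

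Put $T_n=\rho\wedge\rho_n$. Almost surely, either $T_n<\rho$ or $T_n=\rho<\rho'$. In both cases $\omega^{T_n}\in\Xi$. So the law of $\omega^{T_n}$ belongs to $\mathcal M(\Xi)$. On $\Xi$ we have $\rho=\rho'=\infty$, so almost surely $\omega^{T_n}=\omega$ there for large $n$. Fatou's lemma gives
$$E_P[f]\le\liminf_nE_P[f(\omega^{T_n})]\le1.$$

**Step 2: a countable family of strategies.** The set $\mathcal G_1(W)$ consists of Borel functions and is convex. To see convexity, fix $\alpha\in(0,1)$. For each $g'\ge0$, the set
$$\{g\ge0:\alpha g+(1-\alpha)g'\in\mathcal G_1(W)\}$$
is liminf-closed. Apply this first when $g'$ is a generator of $\mathcal G_1(W)$, and then when $g'$ is an arbitrary member.

Consequently, the set $H$ of functions in $\mathcal L_+(W)$ with a majorant in $\mathcal G_1(W)$ is monotone, convex and liminf-closed.

Let $\Gamma$ and $\Gamma_{\mathbb Q}$ be the real and rational spans of the continuous functions
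$$\omega\mapsto\xi(\omega)\,(\omega^j_t-\omega^j_s).\tag{5.1}$$
Here $j\le d$ indexes a coordinate, $s<t$ are rationals in $[0,1]$, and $\xi$ is a finite, possibly empty, product of functions $\arctan\omega^i_r$ with $i\le d$ and rational $r\le s$. Every $\gamma\in\Gamma$ vanishes on constant paths.

The continuous functions
$$w_n(\omega)=\frac{|\omega_0|}{n}+\sup_{|t-s|\le1/n}|\omega_t-\omega_s|$$
decrease pointwise to $0$. To a finite sequence $(n_1,\dots,n_N)$ of positive integers associate the stopping time
$$\sigma(\omega)=1\wedge\inf\{t:w_{n_k}(\omega^t)\ge1/k\text{ for some }k\le N\}.\tag{5.2}$$

For $\gamma\in\Gamma$, the process $X_v(\omega)=1+\gamma(\omega^{\sigma\wedge v})$ is a simple capital process. Indeed, the term (5.1) corresponds to holding $\xi(\omega^{\sigma\wedge s})$ units of asset $j$ from time $\sigma\wedge s$ to time $\sigma\wedge t$.

Let $F$ be the set of terminal values of those processes $X$ that have $\gamma\in\Gamma_{\mathbb Q}$ and $\sigma$ as in (5.2), and are nonnegative on $[0,1]\times W$. Then $F$ is a countable subset of $H$. By Theorem A(1), it suffices to prove $\langle f,\mu\rangle\le1$ for every $\mu\in F^\circ$.

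**Step 3: measures in $F^\circ$ are almost dominated by martingale measures.** The idea of stopping on leaving a compact set of paths is taken from [3]. Fix $\mu\in F^\circ$ and $\eta>0$. Choose $n_k$ with $\mu(w_{n_k}\ge1/k)\le\eta2^{-k}$ for $k\ge1$, and put
$$B=\{w_{n_k}<1/k\ \ \forall k\},\qquad K_N=\{w_{n_k}\le1/k\ \ \forall k\le N\},\qquad K=\bigcap_NK_N.$$
Then $B\subset K$ and $\mu(W\setminus B)\le\eta$, and $K$ contains the zero path. By Arzelà–Ascoli, $K$ is compact, and every sequence whose $N$-th term lies in $K_N$ has a subsequence converging to a point of $K$.

We claim that, for $c\in\mathbb R$ and $\gamma\in\Gamma$,
$$c+\gamma\ge0\text{ on }K\quad\Longrightarrow\quad\int_B(c+\gamma)\,d\mu\le c.\tag{5.3}$$
Evaluation at the zero path gives $c\ge0$. By increasing $c$ slightly, scaling, and approximating the coefficients of $\gamma$ by rationals, we reduce to the case where $c=1$, $\gamma\in\Gamma_{\mathbb Q}$, and $1+\gamma>0$ on $K$.

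The subsequence property then gives $N$ with $1+\gamma>0$ on $K_N$. Let $\sigma$ be given by (5.2) for $(n_1,\dots,n_N)$. Each path $\omega^{\sigma\wedge v}$ is either constant or an element of $K_N$. So the associated process $X$ is nonnegative, and $X_1\in F$. Since $\sigma=1$ on $B$,
$$\int_B(1+\gamma)\,d\mu\le\langle X_1,\mu\rangle\le1.$$
This proves (5.3).

Now consider the map
$$(c+\gamma)|_K\ \longmapsto\ c-\int_B(c+\gamma)\,d\mu.$$
It is well defined, since $c$ is the value at the zero path. By (5.3), it is a positive linear functional on a subspace of $C(K)$ that contains the constants. By the Hahn–Banach and Riesz theorems, it is represented by a finite positive measure $R$ on $K$.

The measure $P=\mu|_B+R$ satisfies $\langle c+\gamma,P\rangle=c$ for all $c$ and $\gamma$. So $P$ is a compactly supported probability that annihilates the functions (5.1). By the monotone class theorem, $S$ is a $P$-martingale along rational times. By continuity and boundedness, $P\in\mathcal M(W)$.

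Step 1 now gives $\int_Bf\,d\mu\le E_P[f]\le1$. Hence $\langle f\wedge m,\mu\rangle\le1+m\eta$ for all $m\in\mathbb N$. Letting $\eta\to0$ and then $m\to\infty$ yields $\langle f,\mu\rangle\le1$. $\square$

In particular, an analytic set of continuous paths has superhedging price zero in this sense if and only if it is null under every martingale measure.
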